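\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,graphicx,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\ALCreg}{\mathcal{ALC}_{\mathsf{reg}}}
\newcommand{\ALCvpl}{\mathcal{ALC}_{\mathsf{vpl}}}
\newcommand{\ALCOvpl}{\mathcal{ALCO}_{\mathsf{vpl}}}
\newcommand{\rs}{r^{\#}s^{\#}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nom}{\mathtt{o}}
\newcommand{\blank}{\square}
\newcommand{\lend}{{\vdash}}
\newcommand{\start}{{\triangleright}}
\newcommand{\Tape}{\mathrm{Tape}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\bigand}{\mathop{\rotatebox[origin=c]{180}{$\displaystyle\bigsqcup$}}}
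\newcommand{\parag}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[A Short Undecidability Proof for Non-Regular PDL with One Nominal]
{A Short Undecidability Proof for Non-Regular\\ Propositional Dynamic Logic with One Nominal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The description logic $\ALCvpl$ is Propositional Dynamic Logic with
visibly-pushdown programs. Bednarczyk proved that its concept satisfiability
problem becomes undecidable in the presence of nominals, even if
$\rs \coloneqq \{r^ns^n \mid n \geq 0\}$ is the only non-regular language used.

We give a short, self-contained proof of this theorem. It reduces directly from
the halting problem, and its intended models consist of two paths joined by two
edges. It also needs just one nominal, whereas the number of nominals in the
original reduction grows with the input.
\end{abstract}

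\maketitle

\section{Introduction}\label{sec:intro}

Description logics~\cite{BHLS17} are languages for stating and reasoning about
properties of labelled graphs. Adding regular path expressions to the basic logic
$\ALC$ gives $\ALCreg$, which is the Propositional Dynamic Logic (PDL) of Fischer
and Ladner~\cite{FL79} in different notation. Beyond regular expressions,
decidability depends on the languages one admits. Harel, Pnueli and
Stavi~\cite{HPS83} showed that the single program $\{r^n s r^n \mid n \geq 0\}$
makes PDL undecidable. Koren and Pnueli~\cite{KP83} showed that
$\rs \coloneqq \{r^ns^n \mid n \geq 0\}$ does not. L\"oding, Lutz and
Serre~\cite{LLS07} extended the latter result to all visibly-pushdown
languages~\cite{AM09}, that is, to the logic $\ALCvpl$.

Bednarczyk~\cite{Bed23,Bed24} then asked which features of ontology languages can
safely be added to $\ALCvpl$. His main theorem~\cite[Sec.~4]{Bed24} concerns
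\emph{nominals}, the concepts that denote a single element. It says that concept
satisfiability for $\ALCvpl$ with nominals is undecidable, even when all path
languages come from the list
\begin{equation}\label{eq:list}
  r,\quad s,\quad r^+,\quad s^+,\quad r^*,\quad s^*,\quad (r+s)^*,\quad (r+s)^+,\quad \rs .
\end{equation}
His proof, the only one we know of, writes a tiled rectangle row by row along a
path (a \emph{snake}). The distance between vertical neighbours is measured by a
\emph{yardstick} with one branch per tile, and the two structures are synchronised
in a \emph{metricobra}. For a set $T$ of tiles this takes $2|T|+7$ nominals. Much
of the ten-lemma argument serves to show that, in every model, various paths
between named elements have the same length.

\parag{Our contribution.}
We reprove the theorem without having to make any two path lengths agree. Take an
$r$-path on which two elements, $N$ steps apart, both have an $s$-edge to the
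start of one $s$-path. A nominal enforces exactly this. From an early element of
the $r$-path, the language $\rs$ may turn off at either of the two edges, and so it
reaches two positions of the $s$-path that are $N$ steps apart. This suffices to
check a computation written along the $s$-path. Since there is only one distance
$N$, nothing has to be synchronised. Since our argument follows one chosen pair of
paths, further edges and cycles in a model are harmless.

The reduction is a single five-line concept. It uses one nominal and five of the
languages in~\eqref{eq:list}. By~\cite{KP83,LLS07} the number of nominals cannot be
lowered further. The only result we rely on is the undecidability of the halting
problem.

Several ingredients are borrowed. Flattening a table into a path and using $\rs$
to bridge the unknown row length is Bednarczyk's idea~\cite{Bed24}. Describing a
computation by a rule on three adjacent cells is the standard tableau technique
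behind the Cook--Levin theorem (see~\cite{Sip13}). Counting modulo~$3$ to orient a
symmetric relation is folklore. What we add is the two-edge gadget above, which
replaces the yardstick and its synchronisation.

\section{Preliminaries}\label{sec:prelim}

\parag{The logic.}
We need only the following part of $\ALCOvpl$, the extension of $\ALCvpl$ with
nominals. Fix role names $r$ and $s$. \emph{Concepts} are given by the grammar
\[
  C, D \Coloneqq \top \mid A \mid \{\nom\} \mid \neg C \mid C \sqcap D \mid \exists \mathcal{L}.C ,
\]
where $A$ is a concept name, $\nom$ is an individual name, and $\mathcal{L}$ is a
language from~\eqref{eq:list}. These languages are visibly-pushdown when $r$ is a
call letter and $s$ is a return letter. We write $C \to D$ for
$\neg(C \sqcap \neg D)$ and $\forall\mathcal{L}.C$ for
$\neg\exists\mathcal{L}.\neg C$. The prefixes $\exists\mathcal{L}$ and
$\forall\mathcal{L}$ bind more tightly than $\sqcap$ and $\to$.

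An \emph{interpretation} $\I$ has a non-empty domain and assigns to each concept
name a subset of it, to each individual name an element, and to each role name a
set of directed edges. An element $e$ is \emph{$\mathcal{L}$-reachable} from $d$ if
some path from $d$ to $e$, possibly with repeated elements, spells a word of
$\mathcal{L}$. The Boolean constructors have their usual meaning, $\{\nom\}$ holds
only at $\nom^\I$, and $\exists\mathcal{L}.C$ holds at $d$ if $C$ holds at some
element $\mathcal{L}$-reachable from $d$. A concept is \emph{satisfiable} if it
holds at some element of some interpretation. We say that $d$ \emph{sees} $e$ if
$e$ is $\rs$-reachable from $d$. As $\rs$ contains the empty word, every element
sees itself.

\parag{Turing machines.}
A machine $\M$ has a finite set $Q$ of states containing $q_0$ and $q_f$, a finite
tape alphabet $\Sigma$ containing a blank $\blank$ and an endmarker $\lend$, and a
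transition function
$\delta\colon Q \times \Sigma \to Q \times \Sigma \times \{\mathsf{left},\mathsf{right}\}$.
Its cells are numbered $1,2,\ldots$ At time $0$ the tape reads
$\lend\blank\blank\cdots$ and the head is on cell $1$ in state $q_0$. We assume
that $\M$ writes $\lend$ exactly when it reads $\lend$, and that it then moves
right. We also assume that $\delta(q_f,x) = (q_f,x,\mathsf{right})$ for all $x$,
and we say that $\M$ \emph{halts} if it ever enters $q_f$. Up to these
conventions, asking whether $\M$ halts is the halting problem on empty input, which
is undecidable~\cite{Sip13}.

\section{One nominal meets $\rs$}\label{sec:main}

Fix a machine $\M$. We first write its computation as one word, in which each
letter is determined by three letters a fixed distance back.

Configurations are words over $\Gamma \coloneqq \Sigma \cup (Q \times \Sigma)$,
where $(q,x)$ stands for a cell that contains $x$ and is scanned in state $q$. Put
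$\start \coloneqq (q_0,\lend)$ and $F \coloneqq \{q_f\} \times \Sigma$. Define
$f\colon \Gamma^3 \to \Gamma$ by the first case that applies:
\[
f(a,b,c) \coloneqq
\begin{cases}
  x      & \text{if $b \in Q \times \Sigma$ and $\delta(b)$ writes $x$,}\\
  (q,b)  & \text{if $a \in Q \times \Sigma$, $\delta(a)$ moves right into state $q$, and $b \neq \lend$,}\\
  (q,b)  & \text{if $c \in Q \times \Sigma$ and $\delta(c)$ moves left into state $q$,}\\
  b      & \text{otherwise.}
\end{cases}
\]
Thus $f(a,b,c)$ is the next content of a cell $b$ with neighbours $a$ and $c$. The
condition $b \neq \lend$ makes a head disappear if it runs into an endmarker from
the left.

\begin{defi}\label{def:trace}
For $N \geq 3$, the \emph{$N$-trace} of $\M$ is the infinite word $w_1w_2\cdots$
given by
\[
  w_1 \cdots w_N \coloneqq \blank^{N-1}\start, \qquad
  w_k \coloneqq f(w_{k-N},\,w_{k-N+1},\,w_{k-N+2}) \quad \text{for } k > N.
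\]
\end{defi}

\begin{exa}
Let $\delta(q_0,\lend) = (q_f,\lend,\mathsf{right})$ and $h \coloneqq (q_f,\blank)$.
The $4$-trace, cut into blocks of length $3$, is
$\blank\blank\blank \mid \start\blank\blank \mid \lend h\blank \mid
 \lend\blank h \mid \lend\blank\blank \mid \cdots$. Note that $w_8, w_{12} \in F$.
\end{exa}

\begin{lem}\label{lem:trace}
\textup{(i)} If some $N$-trace contains a letter from $F$, then $\M$ halts.
\textup{(ii)} If $\M$ halts, then for every sufficiently large $N$ there is $L > N$
such that $w_{L-N}, w_L \in F$ in the $N$-trace.
\end{lem}

\begin{proof}
Let $n \coloneqq N-1$, so that $w_{p+n} = f(w_{p-1},w_p,w_{p+1})$ for all
$p \geq 2$. Cut the trace into blocks of length $n$. The first block is $\blank^n$,
and we call the later ones \emph{rows} $0,1,2,\ldots$ Row $0$ is
$\start\blank^{n-1}$, because $f(\blank,\blank,\blank) = f(\blank,\blank,\start) = \blank$.

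Call a letter \emph{marked} if its tape symbol is $\lend$. If $b$ is marked, then
$f(a,b,c)$ is marked and does not depend on $a$. If $c$ is marked, then
$f(a,b,c) = f(a,b,\blank)$. Hence every row begins with a marked letter, and row
$t+1$ is obtained by padding row $t$ with a blank on each side and applying $f$ to
all triples of adjacent letters. By induction, as long as the head of $\M$ has not
left cells $1,\ldots,n$, row $t$ lists these cells at time $t$. From the moment it
leaves, no row contains a state. This proves (i).

For (ii), suppose that at time $t$ the head is on cell $m$ in state $q_f$. At time
$t+1$ it is on cell $m+1$, still in state $q_f$. If $n \geq t+2$, it has not left
cells $1,\ldots,n$ by then. So positions $(t+1)n+m$ and $L \coloneqq (t+2)n+m+1$
carry letters from $F$, and they differ by $N$.
\end{proof}

The next structure gives access to pairs of positions at distance $N$.

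\begin{defi}\label{def:caliper}
Let $L \geq N \geq 1$. An \emph{$(L,N)$-caliper} in an interpretation consists of
an $r$-path $y_L, y_{L-1}, \ldots, y_0$ and an infinite $s$-path $u_1,u_2,\ldots$
such that $(y_0,u_1)$ and $(y_N,u_1)$ are $s$-edges. It is \emph{pure} if its
elements are pairwise distinct and the interpretation has no other elements or
edges.
\end{defi}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.55cm,>=stealth,
  v/.style={circle,draw,inner sep=0pt,minimum size=7mm}]
  \foreach \k in {0,...,5} \node[v] (y\k) at (\k,1.8) {$y_{\k}$};
  \node[v,very thick] (y6) at (6,1.8) {$y_6$};
  \foreach \k in {1,3,4,5} \node[v] (u\k) at (\k,0) {$u_{\k}$};
  \foreach \k in {2,6} \node[v,fill=black!15] (u\k) at (\k,0) {$u_{\k}$};
  \node (u7) at (7,0) {$\cdots$};
  \foreach \a/\b in {1/0,2/1,3/2,4/3,5/4,6/5}
    \draw[->] (y\a) -- node[above] {$r$} (y\b);
  \foreach \a/\b in {1/2,2/3,3/4,4/5,5/6,6/7}
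    \draw[->,dashed] (u\a) -- node[below] {$s$} (u\b);
  \draw[->,dashed] (y0) -- node[left] {$s$} (u1);
  \draw[->,dashed] (y4) -- node[above] {$s$} (u1);
\end{tikzpicture}
\caption{A $(6,4)$-caliper. The element $y_6$ sees $u_6$ via $y_0$, and $u_2$ via $y_4$.}
\end{figure}

\begin{obs}\label{obs:see}
In an $(L,N)$-caliper, $y_k$ sees $u_k$ if $k \geq 1$, and it sees $u_{k-N}$ if
$k > N$. If the caliper is pure, then $y_k$ sees nothing else but itself.
\end{obs}

\begin{proof}
For $k \geq 1$ the path through $y_0$ spells $r^ks^k$ and ends in $u_k$. For $k > N$
the path that turns off at $y_N$ spells $r^{k-N}s^{k-N}$ and ends in $u_{k-N}$. In a
pure caliper, $y_0$ and $y_N$ are the only places where an $s$-edge can follow an
$r$-edge.
\end{proof}

We write the $N$-trace along the $s$-path, with a concept name $A_a$ for each
$a \in \Gamma$. The element $y_k$ will check position $k$ against position $k-N$.
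To let it tell the two apart, we count positions modulo $3$ with concept names
$P_0,P_1,P_2$, whose indices are read modulo $3$, and we require
$N \equiv 1 \pmod 3$. Here is the whole reduction.
\begin{align*}
\Tape &\coloneqq \{\nom\} \sqcap P_1 \sqcap
   \forall s^*.\Big( \exists s.\top \sqcap \bigand_{0 \leq j \leq 2} (P_j \to \forall s.P_{j+1}) \Big),\\
\Init &\coloneqq \forall\rs.(A_{\start} \sqcap \neg P_0 \sqcap \neg P_2)
   \;\sqcap\; \forall r^+.\forall\rs.A_{\blank},\\
\Step &\coloneqq \bigand_{\substack{0 \leq j \leq 2\\ a,b,c \in \Gamma}}
   \Big[ \exists\rs.\big(P_j \sqcap A_a \sqcap \exists s.(A_b \sqcap \exists s.A_c)\big)
   \to \forall\rs.\big(P_{j+1} \to A_{f(a,b,c)}\big) \Big],\\
\Halt &\coloneqq \forall\rs.\bigand_{a \in \Gamma \setminus F} \neg A_a,\\
C_\M &\coloneqq \Halt \;\sqcap\; \forall r^*.\Step \;\sqcap\;
   \exists r^*.\big( \Init \sqcap \exists s.\{\nom\} \sqcap \exists r.\exists r^+.\exists s.\Tape \big).
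\end{align*}

We first read a halting computation off an arbitrary model. The proof does not
assume that the elements it picks are distinct, or that each satisfies only one
$A_a$ or one $P_j$.

\begin{lem}\label{lem:sound}
If $C_\M$ is satisfiable, then $\M$ halts.
\end{lem}

\begin{proof}
Let $C_\M$ hold at an element $d$ of $\I$. Its last conjunct gives numbers
$L \geq N \geq 2$ and an $r$-path $d = y_L, \ldots, y_0$ such that $y_N$ satisfies
$\Init \sqcap \exists s.\{\nom\}$ and $y_0$ satisfies $\exists s.\Tape$. So both
have an $s$-edge to $u_1 \coloneqq \nom^\I$, and $u_1$ satisfies $\Tape$. Hence
there is an infinite $s$-path $u_1,u_2,\ldots$ on which each $u_i$ satisfies $P_i$.
The two paths form an $(L,N)$-caliper, so Observation~\ref{obs:see} applies.

As $y_N$ sees $u_N$, the first conjunct of $\Init$ shows that $u_N$ satisfies
neither $P_0$ nor $P_2$. Thus $N \equiv 1 \pmod 3$, and in particular $N \geq 4$.
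Let $w_1w_2\cdots$ be the $N$-trace. We show by induction that $u_k$ satisfies
$A_{w_k}$ for $1 \leq k \leq L$.
\begin{itemize}
\item For $k \leq N$ this follows from $\Init$ at $y_N$, since $y_k$ sees $u_k$.
  The first conjunct handles $k = N$, and the second handles $k < N$.
\item For $k > N$ put $i \coloneqq k-N$. Since $i+2 < k$, the elements
  $u_i,u_{i+1},u_{i+2}$ satisfy $A_{w_i},A_{w_{i+1}},A_{w_{i+2}}$, respectively. Now
  $y_k$ sees $u_i$, which satisfies $P_i$, and it sees $u_k$, which satisfies
  $P_k = P_{i+1}$. By $\Step$ at $y_k$, the element $u_k$ satisfies
  $A_{f(w_i,w_{i+1},w_{i+2})} = A_{w_k}$.
\end{itemize}
Finally, $y_L$ satisfies $\Halt$ and sees $u_L$, which satisfies $A_{w_L}$. So
$w_L \in F$, and $\M$ halts by Lemma~\ref{lem:trace}(i).
\end{proof}

For the converse we label a pure caliper.

\begin{lem}\label{lem:complete}
If $\M$ halts, then $C_\M$ is satisfiable.
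\end{lem}

\begin{proof}
By Lemma~\ref{lem:trace}(ii) there are $L > N \geq 4$ with $N \equiv 1 \pmod 3$ such
that $w_{L-N},w_L \in F$ in the $N$-trace. Let $\I$ be a pure $(L,N)$-caliper with
$\nom^\I \coloneqq u_1$. Label each $u_i$ with $A_{w_i}$ and $P_i$. Label $y_N$ with
$A_{\start}$, and $y_0,\ldots,y_{N-1}$ with $A_{\blank}$. Use no other labels.
Clearly $u_1$ satisfies $\Tape$. Observation~\ref{obs:see} lists everything that
each $y_k$ sees, which lets us check the remaining concepts.
\begin{itemize}
\item $\Init$ holds at $y_N$. It sees only $y_N$ and $u_N$, and both satisfy
  $A_{\start} \sqcap \neg P_0 \sqcap \neg P_2$. For $k < N$, the element $y_k$ sees
  only itself and, if $k \geq 1$, the element $u_k$. These satisfy $A_{\blank}$.
\item $\Step$ holds at every $y_k$. Suppose that $y_k$ sees an element $e$ satisfying
  $P_j \sqcap A_a \sqcap \exists s.(A_b \sqcap \exists s.A_c)$ and an element $e'$
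  satisfying $P_{j+1}$. These are distinct elements of the $s$-path, so $k > N$ and
  $\{e,e'\} = \{u_{k-N},u_k\}$. The order $(e,e') = (u_k,u_{k-N})$ would give
  $k-N \equiv k+1 \pmod 3$, which is false. Hence $e = u_{k-N}$ and $e' = u_k$.
  Then $(a,b,c) = (w_{k-N},w_{k-N+1},w_{k-N+2})$, so $f(a,b,c) = w_k$ and $e'$
  satisfies $A_{f(a,b,c)}$.
\item $\Halt$ holds at $y_L$. It sees only itself, which has no label, and $u_{L-N}$
  and $u_L$, whose letters are in $F$.
\end{itemize}
Thus $C_\M$ holds at $y_L$, with $y_N$ and $y_0$ witnessing its last conjunct.
\end{proof}

The concept $C_\M$ is computable from $\M$, so Lemmas~\ref{lem:sound}
and~\ref{lem:complete} give our theorem.

\begin{thm}\label{thm:main}
Concept satisfiability for $\ALCOvpl$ is undecidable. This holds already for
concepts that use a single nominal and only the languages $r$, $s$, $r^+$, $r^*$,
$s^*$ and $\rs$, of which the last five occur in path expressions other than the
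role $r$ itself.
\end{thm}

All these languages appear in~\eqref{eq:list}, so Theorem~\ref{thm:main} contains the
main theorem of~\cite{Bed24}. One of them is even dispensable: after replacing
$\exists r^+$ by $\exists r.\exists r^*$ and $\forall r^+$ by $\forall r.\forall r^*$,
only the five languages $r$, $s$, $r^*$, $s^*$ and $\rs$ remain.

The theorem also holds for satisfiability in finite interpretations. In the proof of
Lemma~\ref{lem:complete}, delete all $u_i$ with $i > L+2$ and add an $s$-edge from
$u_{L+2}$ to $u_L$. This respects the counting modulo $3$. It changes neither what
the $y_k$ see nor the labels within two $s$-steps of a seen element.

\section{Conclusions}\label{sec:conclusions}

Two edges into one named element let $\rs$ compare positions of a path at a fixed
but unbounded distance, and this is enough to simulate a Turing machine. We close
with two questions that our argument does not answer.
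\begin{itemize}
\item Bednarczyk~\cite[Sec.~6]{Bed24} asks whether $\ALCvpl$ stays decidable when
  individual names may occur in ABox assertions but not inside concepts. Our
  reduction does not apply there, as it needs unnamed elements at unbounded depth to
  have edges into $\nom^\I$.
\item The reduction shows that satisfiability with one nominal is $\Sigma^0_1$-hard.
  What is its exact degree of undecidability?
\end{itemize}

\end{document}
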